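# A short proof of polynomial mixing for time-changes of unipotent flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravotti proved that admissible time-changes of unipotent flows on finite-volume quotients of semisimple Lie groups with a strong spectral gap are polynomially mixing. We give a one-page proof. A single integration by parts expresses the correlation exactly in terms of three ergodic integrals of mean-zero functions, and an averaging argument bounds these in $L^2$. The proof needs no uniform bound on any derivative of the time-change, and it gives an exponent more than four times that of the original proof.

## 1. Statement

Let $G$ be a connected semisimple Lie group with finite centre and Lie algebra $\mathfrak g$. Let $\Gamma<G$ be a lattice, and let $\mu$ be the invariant probability measure on $M=\Gamma\backslash G$. We do not assume that $M$ is compact. Functions are real-valued, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ always refer to $L^2(\mu)$.

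Each $Y\in\mathfrak g$ acts on functions by $Y\varphi(x)=\frac{d}{dr}\varphi(x\exp rY)|_{r=0}$. Fix a basis of $\mathfrak g$ and put
$$
S_k(\varphi)=\sum_D\|D\varphi\|_2,\qquad \|\varphi\|_{C^k}=\sum_D\|D\varphi\|_\infty ,
$$
where $D$ runs over the words of length at most $k$ in the basis. Let $H^\infty$ be the space of smooth vectors, that is, smooth functions with every $S_k$ finite. Let $H_0^\infty$ be the subspace of those with $\mu(\varphi)=0$.

Fix $U\in\mathfrak g\setminus\{0\}$ with $\operatorname{ad}U$ nilpotent, and let $h_s(x)=x\exp(sU)$ be the unipotent flow. We use two classical facts about this homogeneous flow. They are also the inputs of the original proof in [R1].

**The Jacobson–Morozov theorem** [Bo, Ch. VIII, §11] gives $X\in\mathfrak g$ with $[X,U]=U$. The flow $a_r(x)=x\exp(rX)$ preserves $\mu$ and satisfies
$$
h_s\circ a_r=a_r\circ h_{e^rs}. \tag{1}
$$

**Decay of matrix coefficients** (see [KS, KM, BEG]). Suppose that $M$ has a *strong spectral gap*: the restriction of $L^2_0(M)$ to each non-compact simple factor of $G$ is isolated from the trivial representation. Then there are $B,\beta>0$ and $k\in\mathbb N$ such that
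$$
|\langle\varphi\circ h_s,\varphi\rangle|\le B\,S_k(\varphi)^2\,(1+|s|)^{-\beta}\qquad(\varphi\in H_0^\infty,\ s\in\mathbb R). \tag{2}
$$
The strong spectral gap holds, for example, if $G$ has no compact factor and $\Gamma$ is irreducible [KM, KeS]. We use it only through (2).

Let $\tau\in H^\infty$ satisfy $m^{-1}\le\tau\le m$ for some $m\ge1$, and normalize it so that $\mu(\tau)=1$. The *time-change* $h^\tau_t$ is the flow of the vector field $\tau^{-1}U$. Explicitly,
$$
h^\tau_t(x)=h_{u(x,t)}(x),\qquad\text{where}\quad \int_0^{u(x,t)}\tau(h_sx)\,ds=t. \tag{3}
$$
It preserves the probability measure $\mu^\tau=\tau\mu$, since $\mathcal L_{\tau^{-1}U}(\tau\mu)=\mathcal L_U\mu=0$. In [R1], $\tau$ is called *admissible* if, in addition, $X\tau$ and $X^2\tau$ are bounded. We do not assume this.

Define the decreasing function
$$
\rho(t)=\Big(\frac1t\int_0^t(1+s)^{-\beta}\,ds\Big)^{1/2}.
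$$

**Theorem.** *Assume that $M$ has a strong spectral gap. Let $\tau\in H^\infty$ satisfy $\mu(\tau)=1$ and $m^{-1}\le\tau\le m$. Then, for all $f,g\in C_c^\infty(M)$ and $t\ge1$,*
$$
\Big|\int_M (f\circ h^\tau_t)\,g\,d\mu^\tau-\mu^\tau(f)\,\mu^\tau(g)\Big|\le C\,m^2S_{k+1}(\tau)^2\,\|f\|_{C^{k+1}}\|g\|_{C^1}\,\rho(t),
$$
*where $C$ does not depend on $\tau$, $f$, $g$ or $t$.*

Here $\rho(t)=O(t^{-\alpha})$, with $\alpha=\beta/2$ if $\beta<1$, with any $\alpha<1/2$ if $\beta=1$, and with $\alpha=1/2$ if $\beta>1$. So every admissible time-change is polynomially mixing, with an exponent independent of $\tau$. This contains the main theorem of [R1] (Theorem 5 there, and its special case Theorem 1).

## 2. Previous results and what is new

For horocycle flows on compact surfaces, mixing of smooth time-changes is due to Kushnirenko [Ku], under a smallness condition, and to Marcus [Ma]. Forni and Ulcigrai [FU] made Marcus's shearing of geodesic arcs quantitative and obtained a polynomial rate. Ravotti [R2] later obtained sharp rates in that setting, up to a logarithm in one borderline case. Both [FU] and [R2] rely on uniform pointwise estimates for horocycle integrals, which fail for general unipotent flows.

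Tiedra de Aldecoa [Ti] gave a short commutator proof of mixing, without a rate, for time-changes of horocycle flows. Commutator methods also give spectral results [Si] and decay estimates [RT].

In the generality of Section 1, polynomial mixing of admissible time-changes is due to Ravotti [R1], and I know of no other proof. Kanigowski and Ravotti [KR] prove polynomial mixing of all orders, but their criterion takes polynomial 2-mixing as a hypothesis. The proof in [R1] gives the exponent $\beta/(8(1+\beta))$. (A remark there quotes $\beta/8$. The choices made in the proof are $\beta_0=\beta/(1+\beta)$, $\gamma=\beta_0/4$ and $\alpha=\gamma/2$.)

The contribution of this note is a simpler proof. After the standard variance bound for ergodic integrals, the argument of [R1]:

1. derives pointwise bounds, valid at all large times, outside exceptional sets;
2. reduces mixing to equidistribution of pushed-forward arcs, whose length is tuned to $t$;
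3. bounds the shear of these arcs from below outside an exceptional set;
4. bounds their distortion by a second-derivative computation;
5. compares the arcs with unipotent orbits, by dividing by the shear and changing variables.

We replace these five steps by the exact formula (7) and the pointwise inequality (6). Two improvements follow at no cost. The hypotheses $X\tau,X^2\tau\in L^\infty$ disappear, and for $\beta<1$ the exponent rises from $\beta/(8(1+\beta))$ to $\beta/2$.

Some ingredients are known, although we prove all of them.

* The formula in Lemma 1 appears in [R2, §2.3], and a special case appears in [FU, §4]. It is introduced there to bound its left-hand side and so control distortion. We instead solve it for the observable at time $t$.
* Moving $X$ onto the test function, and treating the fluctuation of the shear as an $L^2$ error, follows the spirit of the commutator method [Ti].
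* The variance bound (5) is standard.

The other ingredient is inequality (6), which carries $L^2$ bounds through a time-change with no loss in the exponent. It is elementary, and I have not seen it used in this context.

## 3. Proof

Fix $t\ge1$, and write $T=h^\tau_t$ and $u(x)=u(x,t)$. By (3) we have $0\le u\le mt$, and $u$ is smooth by the implicit function theorem. For a smooth function $\varphi$, put
$$
I_s\varphi(x)=\int_0^s\varphi(h_px)\,dp,\qquad J\varphi(x)=\int_0^{u(x)}\varphi(h_px)\,dp .
$$
The function $J\varphi$ is smooth, and (3) says that $J\tau\equiv t$.

**Lemma 1.** *For every smooth $\varphi$,*
$$
X(J\varphi)=J(X\varphi)-J\varphi+\big(t-J(X\tau)\big)\cdot\frac{\varphi}{\tau}\circ T .
$$

*Proof.* By (1) and the substitution $s=e^rp$,
$$
J\varphi(a_rx)=e^{-r}\int_0^{e^ru(a_rx)}\varphi(a_rh_sx)\,ds .
$$
Differentiating at $r=0$ gives
$$
X(J\varphi)=J(X\varphi)-J\varphi+(u+Xu)\cdot\varphi\circ T. \tag{4}
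$$
For $\varphi=\tau$ the left-hand side vanishes, since $J\tau\equiv t$. Hence $(u+Xu)\cdot\tau\circ T=t-J(X\tau)$. Substitute this into (4). ∎

**Lemma 2.** *For every $\varphi\in H_0^\infty$,*
$$
\|J\varphi\|_2\le 12\sqrt B\,m^2\,S_k(\varphi)\,t\rho(t).
$$

*Proof.* Let $L=mt$. For $0\le s\le 2L$, the invariance of $\mu$ and (2) give
$$
\begin{aligned}
\|I_s\varphi\|_2^2&=\int_0^s\!\!\int_0^s\langle\varphi\circ h_{p-q},\varphi\rangle\,dp\,dq\\
&\le 4L\,B\,S_k(\varphi)^2\int_0^{2L}(1+r)^{-\beta}\,dr\ \le\ 8B\,S_k(\varphi)^2L^2\rho(t)^2 .
\end{aligned}\tag{5}
$$
The last step uses $\rho(2L)\le\rho(t)$. By Minkowski's inequality, the function
$$
A(x)=\frac1L\int_0^{2L}|I_s\varphi(x)|\,ds
$$
therefore satisfies $\|A\|_2\le6\sqrt B\,S_k(\varphi)\,L\rho(t)$.

Since $Tx=h_{u(x)}x$, for every $s$ we have
$$
J\varphi(x)=I_{u(x)+s}\varphi(x)-I_s\varphi(Tx).
$$
Take absolute values and average over $s\in[0,L]$. Both $s$ and $u(x)+s$ stay in $[0,2L]$, so
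$$
|J\varphi|\le A+A\circ T. \tag{6}
$$
Finally, $T$ preserves $\mu^\tau$, so
$$
\|A\circ T\|_2^2\le m\int (A\circ T)^2\,d\mu^\tau=m\int A^2\,d\mu^\tau\le m^2\|A\|_2^2 .
$$
Thus $\|J\varphi\|_2\le2m\|A\|_2$, which is the claim. ∎

**Proof of the Theorem.** Put
$$
f_0=f-\mu^\tau(f),\qquad \varphi=\tau f_0,\qquad \psi=\tau g .
$$
The quantity to be estimated is $\langle f_0\circ T,\psi\rangle$. Lemma 1 can be rearranged as
$$
t\,f_0\circ T=X(J\varphi)+J\varphi-J(X\varphi)+J(X\tau)\cdot f_0\circ T .
$$
Pair this with $\psi$. Since $\psi$ is smooth with compact support and $a_r$ preserves $\mu$, we have $\langle X(J\varphi),\psi\rangle=-\langle J\varphi,X\psi\rangle$. Therefore
$$
t\,\langle f_0\circ T,\psi\rangle=\langle J\varphi,\ \psi-X\psi\rangle-\langle J(X\varphi),\ \psi\rangle+\langle J(X\tau),\ (f_0\circ T)\,\psi\rangle . \tag{7}
$$

The functions $\varphi$, $X\varphi$ and $X\tau$ lie in $H^\infty$, because $\tau$ does and $f_0$ is bounded together with each of its derivatives. All three have mean zero. Indeed, $\mu(\varphi)=\mu^\tau(f_0)=0$, and $\mu(Xw)=\frac{d}{dr}\mu(w\circ a_r)|_{r=0}=0$ for every $w\in H^\infty$.

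Apply Cauchy–Schwarz and Lemma 2 to the three terms of (7), and divide by $t$:
$$
|\langle f_0\circ T,\psi\rangle|\le12\sqrt B\,m^2\Big(S_k(\varphi)+S_k(X\varphi)+S_k(X\tau)\|f_0\|_\infty\Big)\Big(\|\psi\|_2+\|X\psi\|_2\Big)\rho(t).
$$
By the Leibniz rule and $|\mu^\tau(f)|\le\|f\|_\infty$, the first bracket is $O(S_{k+1}(\tau)\|f\|_{C^{k+1}})$ and the second is $O(S_1(\tau)\|g\|_{C^1})$. The implied constants depend only on $k$, $X$ and the basis of $\mathfrak g$. This proves the Theorem. ∎

## 4. A remark on the rate

Consider the horocycle flow of a compact hyperbolic surface whose first positive Laplace eigenvalue is $(1-\nu_0^2)/4$, with $0<\nu_0<1$. By Ratner [Ra], (2) holds with $\beta=1-\nu_0$. For smooth data the Theorem then gives the rate $t^{-(1-\nu_0)/2}$. This is the rate of Forni and Ulcigrai [FU], obtained here without any pointwise equidistribution theorem. The sharp rate in that case is $t^{-(1-\nu_0)}$ by [R2], so our exponent is not optimal in general.
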